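\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,hscale=0.76,vscale=0.8]{geometry}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem*{nntheorem}{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SM}{\mathrm{SM}}
\newcommand{\globc}{\mathrm{glob},c}
\newcommand{\locc}{\mathrm{loc},c}
\newcommand{\GMod}{\textbf{G-Mod}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\coker}{\operatorname{coker}}

\begin{document}

\title{A Short Proof of the Comparison Theorem\\ for Topological Group Cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
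\maketitle

\begin{abstract}
 We give a short proof of the Comparison Theorem of Wagemann and Wockel, which
 characterizes the Segal--Mitchison cohomology of a compactly generated group
 by two axioms. Uniqueness follows from one push-out and one explicit
 primitive. Existence is proved directly, with the help of an explicit mean
 value for step functions. We take from the literature two topological
 properties of the universal bundle of an abelian group, and no result on the
 cohomology of topological groups. We also show by an example that locally
 continuous cohomology does not satisfy the axioms.
\end{abstract}

\begin{tabular}{rl}
 \textbf{MSC:} & 22E41 (primary), 20J06, 18G10 (secondary)\\
 \textbf{Keywords:} & Segal--Mitchison cohomology, continuous cohomology,
 $\delta$-functor
\end{tabular}

\section*{Introduction}

An axiomatic description of a cohomology theory lets one forget how the theory
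was built. It is all the more useful if its proof can be read without first
learning one of the constructions in depth. This article gives such a proof for
the cohomology of a topological group $G$.

Continuous cochains define groups $H^{n}_{\globc}(G,A)$, which have long exact
sequences for coefficient sequences with a global continuous section. Segal and
Mitchison \cite{Seg70} defined groups $H^{n}_{\SM}(G,A)$ for which a local
section suffices. Wagemann and Wockel showed that the former determine the
latter \cite[Introduction and Thm.\ 4.5]{WW15}.

\begin{nntheorem}[Comparison Theorem]
 Let $G$ be a group in compactly generated Hausdorff spaces. Consider the
 $\delta$-functors $H$ on locally contractible $G$-modules for which
 \begin{enumerate}
  \item $H^{0}$ is the functor $A\mapsto A^{G}$,
  \item $H^{n}(A)\cong H^{n}_{\globc}(G,A)$ whenever $A$ is contractible.
 \end{enumerate}
 Then $H_{\SM}(G,\cdot)$ is such a $\delta$-functor, and all others are
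 isomorphic to it. A morphism between two of them is an isomorphism as soon as
 it is one in degree $0$.
\end{nntheorem}

Like the proof in \cite{WW15}, ours rests on the principle that an effaceable
$\delta$-functor is universal \cite{Buc55,Gro57}, applied to Segal's embedding
$A\to C(G,EA)$. Austin \cite[Sect.\ 2]{Aus11} describes the same route. The
simplification lies in the three steps that carry the principle out.
\begin{itemize}
 \item In \cite[Prop.\ 4.4, Sect.\ 7]{WW15} the acyclicity of $C(G,EA)$ is
       drawn from Segal's theory of soft resolutions. We write down a
       primitive, by the classical formula for coinduced modules (cf.\
       \cite{HM62}).
 \item In \cite[Thm.\ 6.2]{WW15} the comparison map is built from one preferred
       exact sequence. Its naturality and its compatibility with all other
       sequences then need separate diagram chases and auxiliary quotients. We
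       observe that all linear relations between values of connecting maps are
       preserved, which gives the map and its properties at once. Working with
       all exact sequences simultaneously is an idea from Buchsbaum's
       construction of satellites \cite{Buc60}, and the push-out we use is the
       one familiar from the Baer sum.
 \item The axioms for $H_{\SM}$ are taken in \cite{WW15} from
       \cite[Prop.\ 2.3, Prop.\ 3.1]{Seg70}, where they rest on independence of
       the resolution. We check them on the defining complex, so that no second
       resolution and no double complex occurs. For this we use a formula
       (Lemma \ref{lem:mean}) that we have not seen elsewhere.
\end{itemize}

Section \ref{sect:soft} introduces the embedding and states the two topological
facts that we quote from Segal's appendix. Both are also used in \cite{WW15},
and neither involves $G$ or cohomology. Section \ref{sect:comparison} proves the
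Comparison Theorem. Section \ref{sect:example}, which is not needed for the
proof, shows that the application to locally continuous cochains made in
\cite{WW15} does not hold as stated. The last section depends only on the first
and verifies the axioms for $H_{\SM}$.

\section*{Conventions}

Spaces are compactly generated Hausdorff spaces. Products and mapping spaces
$C(X,Y)$ carry the compactly generated topology, so the exponential law holds
and products of quotient maps are quotient maps \cite{Ste67}. Groups and actions
are understood in this category, and $G$ is an arbitrary such group.

An abelian group $A$ is \emph{locally contractible} if each neighborhood of $0$
contains a neighborhood that can be contracted inside it. It is enough that
some neighborhood can be contracted inside $A$. Indeed, replacing the
contraction $h_{t}$ by $h_{t}-h_{t}(0)$ makes it fix $0$, and then the tube
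lemma applies. In particular, contractible groups are locally contractible, and
so are finite products of locally contractible groups.

By a \emph{module} we mean a locally contractible $G$-module, and $\GMod$ is the
category of modules. A sequence $A\xrightarrow{\alpha}B\xrightarrow{\beta}C$ is
\emph{short exact} if it is so algebraically, $\alpha$ is an embedding, and
$\beta$ has a continuous section $\sigma$ near $0$. We always arrange
$\sigma(0)=0$. The topological conditions say that $B\to C$ is a principal
$A$-bundle, trivialized by $(a,c)\mapsto\alpha(a)+\sigma(c)$ and its translates.

A \emph{$\delta$-functor} $H$ consists of functors
$H^{n}\colon\GMod\to\textbf{Ab}$ for $n\geq0$ and of connecting homomorphisms
$\delta\colon H^{n}(C)\to H^{n+1}(A)$, natural in the short exact sequence, which
yield long exact sequences. A \emph{morphism} of $\delta$-functors is a family
of natural transformations commuting with $\delta$.

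\section{Soft modules and continuous cohomology}
\label{sect:soft}

In this section we embed each module into a contractible one without higher
continuous cohomology. The embedding is the one from \cite{Seg70}.

\begin{remark}\label{rem:EA}
 For an abelian group $A$, let $EA$ be the group of left continuous step
 functions $(0,1]\to A$. Write $\Delta^{n}$ for the simplex of all
 $0=s_{0}\leq s_{1}\leq\dots\leq s_{n+1}=1$. Then $EA$ has the quotient topology
 for the map
 \begin{equation}\label{eqn:charts}
  \coprod_{n\geq0}A^{n+1}\times\Delta^{n}\to EA
 \end{equation}
 that sends $(a_{0},\dots,a_{n},s)$ to the function with value $a_{i}$ on
 $(s_{i},s_{i+1}]$. This is the geometric realization of the nerve of the pair
 groupoid of $A$. It contains $A$ as the constant functions, and multiplication
 by the indicator functions of $(0,t]$ contracts it. We quote the following
 facts on locally contractible abelian groups.
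 \begin{itemize}
  \item[(S1)] $A\to EA\to EA/A$ is a short exact sequence of locally
        contractible groups \cite[Prop.\ A.1]{Seg70}.
  \item[(S2)] If $A'\to A\to A''$ is short exact, then $EA'\to EA\to EA''$ is
        short exact and has a global continuous section
        \cite[Prop.\ A.3, Thm.\ B.2]{Seg70}.
 \end{itemize}
 We need (S2) only to define the connecting maps of $H_{\SM}$.
\end{remark}

\begin{definition}
 For a module $A$ let $G$ act on $EA$ pointwise, and let $E_{G}A:=C(G,EA)$ with
 the action $(g.F)(x)=g.F(g^{-1}x)$. The constants form a submodule $A$, and we
 put $B_{G}A:=E_{G}A/A$.
\end{definition}

We compute $H^{n}_{\globc}(G,A)$ from the continuous equivariant maps
$c\colon G^{n+1}\to A$, with differential
$dc(g_{0},\dots,g_{n+1})=\sum_{i}(-1)^{i}c(g_{0},\dots,\widehat{g_{i}},\dots,g_{n+1})$.

\begin{lemma}\label{lem:soft}
 The sequence $A\to E_{G}A\to B_{G}A$ is short exact in $\GMod$. The module
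 $E_{G}A$ is contractible, and $H^{n}_{\globc}(G,E_{G}A)=0$ for $n\geq1$.
\end{lemma}

\begin{proof}
 Contracting $EA$ contracts $E_{G}A$, hence also its retract
 $N:=\{F\mid F(e)=0\}$. Forgetting the action, $F\mapsto(F(e),F-F(e))$
 identifies our sequence with $A\to EA\times N\to(EA/A)\times N$. So the first
 claim follows from (S1).

 If $c$ is an $n$-cocycle with values in $E_{G}A$, then
 \[
  b(g_{0},\dots,g_{n-1})(x):=c(x,g_{0},\dots,g_{n-1})(x)
 \]
 is continuous and equivariant, and the identity $dc(x,g_{0},\dots,g_{n})(x)=0$
 says that $db=c$.
\end{proof}

\section{The Comparison Theorem via push-outs}
\label{sect:comparison}

We now show that in the presence of such embeddings each degree of a
$\delta$-functor is determined by the previous one. The reason is that finitely
many short exact sequences can be merged into one.

\begin{lemma}\label{lem:pushout}
 Let finitely many short exact sequences $A_{i}\to B_{i}\to C_{i}$ and morphisms
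 $f_{i}\colon A_{i}\to A$ be given. Then there is a short exact sequence
 $A\to B\to C$ that receives from the $i$-th sequence a morphism whose first
 component is $f_{i}$.
\end{lemma}

\begin{proof}
 Each of the sequences maps into their product, which we write as
 $A'\xrightarrow{\alpha}B'\to C$. Let $f:=\sum f_{i}\colon A'\to A$ and
 \[
  B:=(A\times B')/\{(f(a'),-\alpha(a'))\mid a'\in A'\}.
 \]
 Over an open set $U\subseteq C$ on which $B'$ is trivial, the projection onto
 $B$ reads
 \[
  A\times A'\times U\to A\times U,\qquad(a,a',u)\mapsto(a+f(a'),u).
 \]
 This map has a continuous section and is thus a quotient map. Hence $B\to C$ is
 a principal $A$-bundle. In particular $B$ is Hausdorff and locally
 contractible, as $A$ and $C$ are. The map $B'\to B$, $b\mapsto[0,b]$ induces
 $f$ on $A'$ and the identity on $C$.
\end{proof}

\begin{proposition}\label{prop:universal}
 Let $H$ and $K$ be $\delta$-functors with $H^{n}(E_{G}A)=0$ for all $A$ and
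 $n\geq1$. Then each natural transformation $H^{0}\to K^{0}$ extends uniquely to
 a morphism $H\to K$.
\end{proposition}

\begin{proof}
 Suppose $\varphi\colon H^{n}\to K^{n}$ has been constructed. The connecting map
 $H^{n}(B_{G}A)\to H^{n+1}(A)$ is onto. A fortiori, each element of $H^{n+1}(A)$
 is a finite sum $\sum f_{i*}\delta x_{i}$, with sequences and morphisms as in
 Lemma \ref{lem:pushout} and $x_{i}\in H^{n}(C_{i})$. We are forced to set
 \begin{equation}\label{eqn:extension}
  \varphi^{n+1}\Big(\sum f_{i*}\,\delta x_{i}\Big):=\sum f_{i*}\,\delta\varphi x_{i}.
 \end{equation}
 A difference of two such sums is again one. So \eqref{eqn:extension} is well
 defined provided that the sum on the right vanishes whenever the sum on the
 left does.

 Take the sequence $A\to B\xrightarrow{\beta}C$ from the lemma, with its maps
 $j_{i}\colon C_{i}\to C$, and put $x:=\sum j_{i*}x_{i}$. By naturality the two
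 sums are $\delta x$ and $\delta\varphi x$. If $\delta x=0$, then $x=\beta_{*}y$
 for some $y$, and
 \[
  \delta\varphi x=\delta\beta_{*}\varphi y=0 .
 \]
 Thus $\varphi^{n+1}$ is well defined. Formula \eqref{eqn:extension} itself says
 that it is additive, natural and compatible with every connecting map.
\end{proof}

The definition of $H_{\SM}$ will not matter for the next proof. We recall it in
Section \ref{sect:SM}, where we show that it gives a $\delta$-functor with the
two properties below.

\begin{theorem}[Comparison Theorem]\label{thm:comparison}
 Call a $\delta$-functor $H$ on $\GMod$ a cohomology theory if
 \begin{enumerate}
  \item $H^{0}$ is the functor $A\mapsto A^{G}$,
  \item $H^{n}(A)\cong H^{n}_{\globc}(G,A)$ for all $n$ and all contractible $A$.
 \end{enumerate}
 Then $H_{\SM}(G,\cdot)$ is a cohomology theory. Every cohomology theory is
 isomorphic to it as a $\delta$-functor, by a unique isomorphism that is the
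 identity in degree $0$. Every morphism of cohomology theories that is
 invertible in degree $0$ is invertible.
\end{theorem}

\begin{proof}
 By Lemma \ref{lem:soft} and property 2, Proposition \ref{prop:universal}
 applies to every cohomology theory. So for cohomology theories $H$ and $K$,
 restriction to degree $0$ is a bijection from the morphisms $H\to K$ to the
 natural transformations $H^{0}\to K^{0}$. It respects composition and
 identities, so isomorphisms correspond to isomorphisms. This gives the last
 assertion, and it shows that the identity of $A^{G}$ extends to a unique
 isomorphism $H\cong K$. Finally, $H_{\SM}(G,\cdot)$ is a cohomology theory by
 Propositions \ref{prop:SM_delta} and \ref{prop:SM_contractible}.
\end{proof}

\begin{remark}
 Properties 1 and 2 do not mention $\delta$. The theorem therefore holds for any
 connecting maps that make the functors $H^{n}_{\SM}(G,\cdot)$ a
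 $\delta$-functor, in particular for those of \cite[Prop.\ 2.3]{Seg70}.
 Moreover, property 2 was used only for the modules $E_{G}A$, which contract
 through homomorphisms. So it suffices to require it for loop contractible
 modules, as in \cite[Rem.\ 4.6]{WW15}.
\end{remark}

\section{An example on locally continuous cohomology}
\label{sect:example}

Let $H^{n}_{\locc}(G,A)$ be the cohomology of those inhomogeneous cochains
$G^{n}\to A$ that are continuous on some identity neighborhood and arbitrary
elsewhere. In \cite[Cor.\ 4.8]{WW15} the Comparison Theorem is applied to this
$\delta$-functor, with property 2 for loop contractible modules taken from
\cite{FW12} (see \cite[Prop.\ 1.5]{WW15}). The following example contradicts
both that input and the corollary. It does not affect Theorem
\ref{thm:comparison}.

\begin{example}
 Let $G=\R/\Z$ act trivially on $\R$. Averaging over $G$ gives
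 $H^{3}_{\globc}(G,\R)=0$, and hence $H^{3}_{\SM}(G,\R)=0$. We claim that
 $H^{3}_{\locc}(G,\R)\neq0$.

 Choose a nonzero additive map $\chi\colon G\to\R$, for instance from a
 $\Q$-linear form on $\R/\Q$. Let $s\colon G\to(-\frac12,\frac12]$ be the
 section of $x\mapsto\bar{x}$ and put $a(g,h):=s(g)\chi(h)$. The cocycle
 \[
  da(g,h,k)=\big(s(g)+s(h)-s(g+h)\big)\,\chi(k)
 \]
 vanishes near the identity, so it is locally continuous. Suppose that $da=db$
 with $b$ locally continuous. Then $z:=a-b$ is an abstract $2$-cocycle, and
 $\omega(g,h):=z(g,h)-z(h,g)$ is biadditive, being the commutator map of a
 central extension of an abelian group. Hence
 \[
  \eta(x,y):=x\chi(\bar{y})-y\chi(\bar{x})-\omega(\bar{x},\bar{y})
 \]
 is biadditive and alternating on $\R\times\R$, and so vanishes on $\Q\times\Q$.
 Near the origin it equals $b(\bar{x},\bar{y})-b(\bar{y},\bar{x})$, which is
 continuous there. Thus $\eta$ vanishes near the origin, and by biadditivity
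 everywhere. But $\eta(1,y)=\chi(\bar{y})$, a contradiction.
\end{example}

\section{The axioms for Segal--Mitchison cohomology}
\label{sect:SM}

It remains to supply the existence statement. Splicing the sequences of Lemma
\ref{lem:soft} and taking invariants gives the complex
\begin{equation}\label{eqn:SM_complex}
 (E_{G}A)^{G}\to(E_{G}B_{G}A)^{G}\to(E_{G}B_{G}^{2}A)^{G}\to\cdots,
\end{equation}
whose cohomology is by definition $H^{n}_{\SM}(G,A)$. Its group of $n$-cocycles
is $(B_{G}^{n}A)^{G}$. Therefore $H^{0}_{\SM}(G,A)=A^{G}$, which is property 1,
and
\begin{equation}\label{eqn:SM_coker}
 H^{n}_{\SM}(G,A)=\coker\big((E_{G}B_{G}^{n-1}A)^{G}\to(B_{G}^{n}A)^{G}\big)
 \quad\text{for }n\geq1.
\end{equation}

\begin{proposition}\label{prop:SM_delta}
 The functors $H^{n}_{\SM}(G,\cdot)$ form a $\delta$-functor.
\end{proposition}

\begin{proof}
 Let $A'\to A\to A''$ be short exact. By (S2) we have $EA\cong EA'\times EA''$
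 as spaces, so $E_{G}A'\to E_{G}A\to E_{G}A''$ is short exact with a global
 section.

 We claim that $B_{G}A'\to B_{G}A\to B_{G}A''$ is short exact as well.
 Algebraically this is the Nine Lemma. A local section is obtained by lifting
 first to $E_{G}A''$ and then to $E_{G}A$. To see that the first map is an
 embedding, let $y$ be an element of its image close to $0$. Use local sections
 to lift $y$ to $F\in E_{G}A$, and to lift the image of $F$, which lies in
 $A''\subseteq E_{G}A''$, to $a\in A$. Then $F-a\in E_{G}A'$ depends continuously
 on $y$ and represents its preimage. This proves the claim.

 Evaluation at $e$ identifies $(E_{G}B_{G}^{n}A)^{G}$ with $EB_{G}^{n}A$. By the
 claim and (S2), the complexes \eqref{eqn:SM_complex} for $A'$, $A$ and $A''$
 thus form a short exact sequence, naturally in $A'\to A\to A''$.
\end{proof}

For property 2 we need to average step functions with values in a contractible
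group.

\begin{lemma}\label{lem:mean}
 If $A$ is contractible, then there is a continuous map $r\colon EA\to A$ with
 $r(f+a)=r(f)+a$ for all $f\in EA$ and $a\in A$.
\end{lemma}

\begin{proof}
 Choose a contraction with $h_{1}=\id_{A}$ and $h_{\tau}=0$ for
 $\tau\leq\frac12$. Then $\lambda_{\tau}(x,a):=a+h_{\tau}(x-a)$ equals $a$ for
 $\tau\leq\frac12$ and $x$ for $\tau=1$. For $f\in EA$ write $f(t+)$ for the
 limit from the right, and define $m\colon(0,1]\to A$ by
 \begin{equation}\label{eqn:mean}
  m(s)=f(0+)+\sum_{0<t<s}
  \Big[\lambda_{t/s}\big(m(t),f(t+)\big)-\lambda_{t/s}\big(m(t),f(t)\big)\Big].
 \end{equation}
 Only the jumps of $f$ contribute, so this is a finite recursion. Since
 $\lambda_{\tau}$ commutes with simultaneous translation of its arguments,
 adding a constant to $f$ adds that constant to $m$. We put $r(f):=m(1)$.

 To check continuity, let $f$ be given by a point of $A^{n+1}\times\Delta^{n}$ as
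 in \eqref{eqn:charts}. If $s_{j}>0$, then
 \[
  m(s_{j})=a_{0}+\sum_{0<i<j}
  \Big[\lambda_{s_{i}/s_{j}}\big(m(s_{i}),a_{i}\big)
      -\lambda_{s_{i}/s_{j}}\big(m(s_{i}),a_{i-1}\big)\Big],
 \]
 where a term with $s_{i}=0$ means $a_{i}-a_{i-1}$. Indeed, these terms add up
 with $a_{0}$ to $f(0+)$. The terms with a common value $s_{i}=t\in(0,s_{j})$
 telescope to the term for $t$ in \eqref{eqn:mean}, and those with $s_{i}=s_{j}$
 vanish.

 It follows by induction on $j$ that $m(s_{j})$ is continuous on the open set
 $\{s_{j}>0\}$. For the $i$-th term is continuous where $s_{i}>0$, it equals
 $a_{i}-a_{i-1}$ where $s_{i}<s_{j}/2$, and these two open sets cover
 $\{s_{j}>0\}$. The case $j=n+1$ shows that $r$ is continuous.
\end{proof}

\begin{proposition}\label{prop:SM_contractible}
 For contractible $A$ there are natural isomorphisms
 $H^{n}_{\SM}(G,A)\cong H^{n}_{\globc}(G,A)$.
\end{proposition}

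\begin{proof}
 The map $F\mapsto F-r(F(e))$ descends to a global continuous section
 $B_{G}A\to E_{G}A$. So $B_{G}A$ is a retract of $E_{G}A$ and is again
 contractible. Inductively, each sequence
 $B_{G}^{q}A\to E_{G}B_{G}^{q}A\to B_{G}^{q+1}A$ has a global section. Since
 $n$-cochains correspond to arbitrary continuous maps on $G^{n}$, each of them
 gives a short exact sequence of continuous cochain complexes. The middle
 complex has no higher cohomology by Lemma \ref{lem:soft}. For $n\geq1$ the long
 exact sequences therefore give
 \[
  H^{n}_{\globc}(G,A)\cong H^{1}_{\globc}(G,B_{G}^{n-1}A)\cong
  \coker\big((E_{G}B_{G}^{n-1}A)^{G}\to(B_{G}^{n}A)^{G}\big),
 \]
 which is \eqref{eqn:SM_coker}. For $n=0$ both sides are $A^{G}$.
\end{proof}

\end{document}
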